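\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,latexsym}

\def\D{{\bf D}}
\def\dist{\operatorname{dist}}
\def\sys{\operatorname{sys}}

\begin{document}

\title[Counting mapping classes of small dilatation]
{The number of mapping classes of small dilatation on a closed hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed hyperbolic surface of genus $g$ has at most $84(g-1)$ conformal automorphisms. Vlamis asked whether a linear bound also holds for the mapping classes of dilatation at most $1+\epsilon$, when $\epsilon$ is small and the systole is large. We show that it does not, and we find the true order of growth. Among the surfaces of genus $g$ with systole at least $L$, the logarithm of the largest number of such classes is comparable to $\epsilon g$, for large $g$ and all small $\epsilon\geq(\log g)/g$. The constants of comparison decay exponentially in $L$. Every polynomial bound fails even on surfaces whose systole is of order $\log g$.
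\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented hyperbolic surface of genus $g$. By $Mod(X)$ we denote the group of homotopy classes of orientation preserving homeomorphisms of $X$. For $\epsilon\geq 0$ we set
$$
N(X,\epsilon)=\#\{\text{classes in $Mod(X)$ which contain a $(1+\epsilon)$-quasiconformal map}\}.
$$
This is the number of elements of the modular group which move $X$ by at most $\frac12\log(1+\epsilon)$ in the Teichm\"uller metric. Hurwitz's theorem says that $N(X,0)\leq 84(g-1)$.

\vskip .3 cm

The systole $\sys(X)$ is the length of a shortest closed geodesic. Twists about a very short geodesic have small dilatation, so for $\epsilon>0$ one can bound $N(X,\epsilon)$ only if the systole is bounded from below. Our first result shows that $N(X,\epsilon)$ can be exponential in $g$, however large the systole is.

\vskip .3 cm

\paragraph{\bf Theorem 1} {\it Let $L\geq 1$ and $0<\epsilon\leq 1$. For every genus $g$ with $\epsilon g\geq 300e^{3L}$ there is a closed hyperbolic surface $X$ of genus $g$ such that $\sys(X)\geq L$ and
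$$
\log_2N(X,\epsilon)\geq\frac{1}{60}\,e^{-2L}\epsilon g .
$$}

\vskip .3 cm

The interest in $N(X,\epsilon)$ comes from quasiconformal homogeneity. A hyperbolic manifold is $K$-quasiconformally homogeneous if any point can be sent to any other by a $K$-quasiconformal self-map. Bonfert-Taylor, Canary, Martin and Taylor \cite{BCMT} proved that in each dimension $n\geq3$ such a $K$ is bounded away from $1$, unless the manifold is hyperbolic space. The same statement for surfaces is open, even for closed surfaces (see the survey \cite{BCT}). It is known for hyperelliptic surfaces \cite{BBCT}, for planar surfaces \cite{KM}, and when the maps are taken from the Torelli group or certain other subgroups \cite{Gr}, \cite{Vl}.

\vskip .3 cm

Vlamis \cite[Theorem 1.3]{Vl} showed that the statement for all closed surfaces would follow from a quasiconformal version of Hurwitz's theorem. He asked whether this version holds \cite[Question 1.4]{Vl}, and he pointed out that the systole may be taken as large, and the dilatation as close to $1$, as one likes. In our notation the question reads as follows.

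\vskip .3 cm

\paragraph{\bf Problem} {\it Do there exist $L,\epsilon,C>0$ such that $N(X,\epsilon)\leq Cg$ for every $g$ and every closed hyperbolic surface $X$ of genus $g$ with $\sys(X)>L$?}

\vskip .3 cm

\paragraph{\bf Corollary 1} {\it The answer is negative. Moreover, for each $0<a<1/4$ and all sufficiently large $g$ there is a surface $X$ of genus $g$ with
$$
\sys(X)\geq a\log g\qquad\text{and}\qquad\log_2N(X,g^{-a})\geq g^{1-3a}/60 .
$$}

\begin{proof} For the first statement, apply Theorem 1 with $L+1$ and $\min\{\epsilon,1\}$, and let $g\to\infty$. For the second, take $L=a\log g$ and $\epsilon=g^{-a}$. The hypothesis becomes $g^{1-a}\geq300g^{3a}$, which holds for large $g$.
\end{proof}

Our second result is the bound that holds in place of the linear one.

\vskip .3 cm

\paragraph{\bf Theorem 2} {\it There are absolute constants $C,\epsilon_0>0$ with the following property. If $X$ has genus $g$ and $\sys(X)\geq L\geq1$, then for $0<\epsilon\leq\epsilon_0$ we have
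$$
N(X,\epsilon)\leq Cg\,\epsilon^{-3}\exp\big(Ce^{-L/6}\epsilon g\big).
$$}

\vskip .3 cm

Let $N_L(g,\epsilon)$ be the maximum of $N(X,\epsilon)$ over all $X$ of genus $g$ with $\sys(X)\geq L$.

\vskip .3 cm

\paragraph{\bf Corollary 2} {\it For every $L\geq1$ there are $c_1,c_2,g_0>0$ such that
$$
c_1\epsilon g\leq\log N_L(g,\epsilon)\leq c_2\epsilon g
$$
whenever $g\geq g_0$ and $(\log g)/g\leq\epsilon\leq\epsilon_0$.}

\begin{proof} In this range $\epsilon g\geq\log g$, so Theorem 1 applies for large $g$. Also $\log(g\epsilon^{-3})\leq4\log g\leq4\epsilon g$, so Theorem 2 gives the upper bound.
\end{proof}

The construction behind Theorem 1 resembles that of Markovic and \v Sari\'c \cite{MS}, who built non-conformal maps of small dilatation between finite covers of the Modular torus. They start from a hyperbolic translation close to the identity which becomes an isometry after passing to finite covers, and use it to displace a Whitehead move made along a sparse orbit. Their model map is the identity on one side of the axis. The dilatation is concentrated near the orbit, so its size does not depend on the cover. Our maps have similar features, with a different source of the translation. In place of an element of $PSL_2(\mathbb{Q})$ we use a deck transformation of a subsurface. This gives self-maps of one closed surface, and they can be applied independently at a number of places comparable to $\epsilon g$.

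\vskip .3 cm

Topologically, our maps are roots of multitwists. Such roots are well known (see \cite{MSc}), and the use of large cyclic symmetry to make a dilatation small goes back to Penner \cite{Pe}.

\vskip .3 cm

Earlier counting results concern other ranges of the parameters. In \cite{ABEM} and \cite{DM} the genus is fixed and the radius tends to infinity. Leininger and Margalit \cite{LM} count pseudo-Anosov conjugacy classes with translation length $O(1/g)$. Fletcher, Kahn and Markovic \cite{FKM} count the balls needed to cover the thick part of moduli space. For $N(X,\epsilon)$, the standard method of recording a map on a net gives a bound $C^g$, which does not improve as $\epsilon\to0$. The new point in Theorem 2 is that all but $O(\epsilon g)$ points of the net carry no information. This rests on a rigidity related to the discreteness results of Fujikawa, Shiga and Taniguchi \cite{FST}, who assume an upper bound on the injectivity radius.

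\vskip .3 cm

\paragraph{\bf Remark} We do not settle the question on quasiconformal homogeneity itself. The maps we construct preserve a decomposition of $X$ into subsurfaces, so they are far from transitive. Corollary 1 shows that the hypothesis of the criterion in \cite{Vl} is false.

\section{The blocks}

In this section and the next we fix $L\geq1$. Let $p$ be the least power of $2$ with $p\geq e^{L/4}$, and put
$$
d=p^3/2,\qquad b=3p^2/2 .
$$
Then $2\leq p<2e^{L/4}$. Both $d$ and $b$ are even, $b\geq6$, and $pb=3d$.

\vskip .3 cm

Let $\Gamma(k)<PSL_2(\mathbb{Z})$ be the principal congruence subgroup of level $k$. The surface $\mathbb{H}/\Gamma(2)$ is the thrice punctured sphere. The covering $\mathbb{H}/\Gamma(2p)\to\mathbb{H}/\Gamma(2)$ has degree $d$, and it has degree $p$ at each of its $b$ cusps. The trace of an element of $\Gamma(2p)$ is congruent to $\pm2$ modulo $4p^2$. Hence the translation length $l$ of a hyperbolic element satisfies $\cosh(l/2)\geq2p^2-1\geq p^2$, and so
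\begin{equation}\label{trace}
l\geq4\log p\geq L .
\end{equation}

\vskip .3 cm

Given $\delta>0$, let $P$ be the hyperbolic pair of pants with three cuffs of length $\delta/p$. After attaching funnels, $P$ becomes a triply connected planar domain. By choosing one point in each complementary component, we obtain a holomorphic embedding of this domain in $\mathbb{H}/\Gamma(2)$ which is a homotopy equivalence. Let $Y_\delta\to P$ be the pull-back of the above covering. Then $Y_\delta$ is connected, $\chi(Y_\delta)=-d$, and $Y_\delta$ has $b$ boundary geodesics, each of length $\delta$.

\vskip .3 cm

A closed geodesic in the interior of $Y_\delta$ is not peripheral, so it represents a hyperbolic element of $\Gamma(2p)$. By (\ref{trace}) and the Schwarz--Pick lemma, its length is at least $L$.

\vskip .3 cm

Let $c_1,\dots,c_b$ be the boundary curves of $Y_\delta$, with the boundary orientation. Their classes span a direct summand of $H_1(Y_\delta;\mathbb{Z})$, and the only relation among them is that their sum is zero. Since $b$ is even, there is a homomorphism
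$$
\theta:\pi_1(Y_\delta)\to\mathbb{Z},\qquad\theta(c_i)=(-1)^i .
$$

\vskip .1 cm

\paragraph{\bf Definition 2.1} Let $n\geq Le^L$ be an integer and let $\delta=L/n$. The {\it block} $Z_n$ is the cyclic cover of $Y_\delta$ of degree $n$ defined by $\theta$ modulo $n$. By $\tau:Z_n\to Z_n$ we denote the deck transformation corresponding to $1\in\mathbb{Z}/n\mathbb{Z}$.

\vskip .3 cm

\paragraph{\bf Lemma 2.2} {\it The block $Z_n$ has the following properties.
\begin{enumerate}
\item It is connected, $\chi(Z_n)=-dn$, and it has $b$ boundary geodesics, each of length $L$. The isometry $\tau$ translates each of them along itself by $L/n$.
\item The boundary geodesics have disjoint embedded half-collars of width $L$.
\item Every closed geodesic in the interior of $Z_n$ has length at least $L$.
\item There is a closed geodesic $\beta$ in the interior of $Z_n$ with $\tau(\beta)\neq\beta$.
\end{enumerate}}

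\vskip .3 cm

\paragraph{\bf Proof} Since $\theta(c_i)=\pm1$, the preimage of $c_i$ is a single curve of length $n\delta=L$, and $\tau$ moves it by $\delta$. This gives the first property.

By the collar lemma \cite[Chapters 3 and 4]{Bu}, the curves $c_i$ have disjoint half-collars of width $w$, where
$$
\sinh w=\frac{1}{\sinh(\delta/2)}\geq\frac1\delta\geq e^L .
$$
Thus $w>L$, and these half-collars lift to $Z_n$. The third property follows by projecting to $Y_\delta$.

For the last one, take the commutator of two elements of a free basis of $\pi_1(Y_\delta)$. It is not a proper power. It lies in the kernel of $\theta$, so it is not peripheral. It is therefore represented by a primitive closed geodesic in the interior of $Y_\delta$, which has $n$ distinct closed lifts. These lifts are permuted cyclically by $\tau$, and we let $\beta$ be one of them. $\Box$

\section{Mapping classes supported on the blocks}

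The isometry $\tau$ moves the boundary of $Z_n$ very little. We can therefore undo it near the boundary at a small cost in dilatation.

\vskip .3 cm

\paragraph{\bf Lemma 3.1} {\it There is an $e^{2L/n}$-quasiconformal homeomorphism $f:Z_n\to Z_n$ which is homotopic to $\tau$ and is the identity on $\partial Z_n$.}

\vskip .3 cm

\paragraph{\bf Proof} Put $\delta=L/n$. In each half-collar we use Fermi coordinates $(t,u)$, where $t$ is the distance to the boundary and $u\in\mathbb{R}/L\mathbb{Z}$. The metric is $dt^2+\cosh^2t\,du^2$, and we choose the direction of $u$ so that $\tau(t,u)=(t,u+\delta)$. Define
$$
f(t,u)=(t,u+t\delta)\qquad\text{for }0\leq t\leq1,
$$
and let $f=\tau$ elsewhere. In the natural orthonormal frames, the derivative of $f$ for $0<t<1$ is a shear with parameter $a=\delta\cosh t\leq2\delta$. The dilatation of this shear is $\exp(2\operatorname{arcsinh}(a/2))\leq e^a$. Outside these annuli $f$ is an isometry. $\Box$

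\vskip .3 cm

It remains to assemble many blocks into a closed surface of the prescribed genus.

\vskip .3 cm

\paragraph{\bf Theorem 1} {\it Let $L\geq 1$ and $0<\epsilon\leq 1$. For every genus $g$ with $\epsilon g\geq 300e^{3L}$ there is a closed hyperbolic surface $X$ of genus $g$ such that $\sys(X)\geq L$ and $\log_2N(X,\epsilon)\geq e^{-2L}\epsilon g/60$.}

\vskip .3 cm

\paragraph{\bf Proof} Let $n=\lceil4Le^L/\epsilon\rceil$. We have $d<4e^{3L/4}$ and $Le^{-L/4}<3/2$, so
$$
dn\leq20Le^{7L/4}/\epsilon\leq30e^{2L}/\epsilon .
$$
Write $2g-2=dq+j$ with $0\leq j<d$. The number $j$ is even. Put
$$
m=\lfloor q/n\rfloor=\lfloor(2g-2)/(dn)\rfloor .
$$
Since $(2g-2)/(dn)\geq e^{-2L}\epsilon g/30\geq10e^L$, we obtain
\begin{equation}\label{m}
m\geq\frac{1}{60}e^{-2L}\epsilon g\geq5e^L\geq2p .
\end{equation}

\vskip .3 cm

Choose integers $n_1,\dots,n_m\geq n$ whose sum is $q$. Arrange the blocks $Z_{n_1},\dots,Z_{n_m}$ in a cycle, and glue one boundary curve of each block to one of the next. The number of boundary curves left over is
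$$
m(b-2)\geq pb=3d>3j .
$$
Take $j$ pairs of pants with all cuffs of length $L$, and glue their cuffs to $3j$ of these curves. An even number of curves remain, and we glue them in pairs. All gluings are isometries compatible with the orientations. The result is a closed connected hyperbolic surface $X$ with $\chi(X)=-dq-j=2-2g$.

\vskip .3 cm

Let $\alpha$ be a shortest closed geodesic on $X$. It is simple. If $\alpha$ is one of the gluing curves, then its length is $L$. Suppose that $\alpha$ crosses a gluing curve. At least one side of that curve belongs to a block, and $\alpha$ runs across the whole half-collar on that side. So its length is at least $L$. Otherwise $\alpha$ lies in the interior of a block, because the interior of a pair of pants contains no simple closed geodesic. Then its length is at least $L$ by Lemma 2.2. Thus $\sys(X)\geq L$.

\vskip .3 cm

For a subset $I\subset\{1,\dots,m\}$, let $f_I:X\to X$ be the map of Lemma 3.1 on each block $Z_{n_i}$ with $i\in I$, and the identity elsewhere. It is a piecewise smooth homeomorphism. The blocks have disjoint interiors, so for every $I$ the dilatation of $f_I$ is at most
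$$
e^{2L/n}\leq e^{\epsilon/2}\leq1+\epsilon .
$$

Suppose that $i\in I\setminus J$, and let $\beta\subset Z_{n_i}$ be the geodesic from Lemma 2.2. Then $f_J(\beta)=\beta$, while $f_I(\beta)$ is homotopic to the different closed geodesic $\tau(\beta)$. Hence $f_I$ and $f_J$ are not homotopic. It follows that $N(X,\epsilon)\geq2^m$, and (\ref{m}) finishes the proof. $\Box$

\section{The upper bound}

We work in the unit disk $\D$ with the hyperbolic distance $\dist$ of curvature $-1$. All maps in this section are orientation preserving homeomorphisms of $\D$, unless stated otherwise. We will use the following estimate \cite[Theorem 11.2]{Vu}: every $K$-quasiconformal map $h$ satisfies
\begin{equation}\label{qi}
\dist(h(x),h(y))\leq K\dist(x,y)+K\log4 .
\end{equation}

\vskip .1 cm

\paragraph{\bf Definition 4.1} For $z\in\D$, let $|x-y|_z=|\sigma(x)-\sigma(y)|$, where $\sigma$ is any M\"obius map of $\D$ with $\sigma(z)=0$. We set
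$$
\|h\|_z=\sup_{y\in\D}|h(y)-y|_z,\qquad\Delta_z(F,F')=\|F^{-1}\circ F'\|_z .
$$

\vskip .3 cm

We have $\|h^{-1}\|_z=\|h\|_z$ and $\|h_1\circ h_2\|_z\leq\|h_1\|_z+\|h_2\|_z$. So $\Delta_z$ is a metric, and it is invariant under post-composition. If $h$ commutes with a M\"obius map $\gamma$, then $\|h\|_{\gamma(z)}=\|h\|_z$. A M\"obius map which moves $0$ by the distance $r$ has derivative at most $e^r$ on $\D$, and therefore
\begin{equation}\label{move}
\|h\|_{w}\leq e^{\dist(z,w)}\|h\|_z .
\end{equation}
Finally, $|h(z)-z|_z=\tanh(\dist(z,h(z))/2)$, which gives
\begin{equation}\label{disp}
\dist(z,h(z))\leq3\|h\|_z\qquad\text{if }\|h\|_z\leq1/2 .
\end{equation}

\vskip .3 cm

\paragraph{\bf Lemma 4.2} {\it There are absolute constants $A,B\geq1$ and $0<\epsilon_1\leq1/3$ such that the following hold for $0<\epsilon\leq\epsilon_1$ and $z,w\in\D$.
\begin{enumerate}
\item[(a)] Let $y_1,y_2,y_3\in\D$ satisfy $|y_i-y_j|_z\geq1/4$ for $i\neq j$. If $h$ is $(1+3\epsilon)$-quasiconformal and $|h(y_i)-y_i|_z\leq\epsilon$ for each $i$, then $\|h\|_z\leq A\epsilon$.
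\item[(b)] A family of $(1+\epsilon)$-quasiconformal maps of $\Delta_z$-diameter at most $eA\epsilon$ can be split into at most $B$ parts of $\Delta_z$-diameter at most $A\epsilon$.
\item[(c)] The family of $(1+\epsilon)$-quasiconformal maps $F$ with $\dist(F(z),w)\leq1$ can be split into at most $B\epsilon^{-3}$ parts of $\Delta_z$-diameter at most $A\epsilon$.
\end{enumerate}}

\vskip .3 cm

\paragraph{\bf Proof} We may assume that $z=0$. We first show that for every $(1+t)$-quasiconformal map $F$ with $t\leq1$ there is a M\"obius map $M_F$ such that
\begin{equation}\label{approx}
\Delta_0(M_F,F)\leq C_0t ,
\end{equation}
where $C_0$ is absolute. Choose $M_F$ so that $M_F^{-1}\circ F$ fixes $0$ and $1$, and extend this composition to the sphere by reflection. Let $\mu$ be its Beltrami coefficient and let $k=\|\mu\|_\infty\leq t/(2+t)$. We may assume that $k>0$. For $|\lambda|\leq1/2$, let $W_\lambda$ be the quasiconformal map of the sphere which fixes $0,1,\infty$ and has coefficient $\lambda\mu/k$. These maps are $3$-quasiconformal, so by compactness $|W_\lambda(y)-y|\leq C_0$ for $|y|\leq1$. The function $\lambda\mapsto W_\lambda(y)-y$ is holomorphic \cite{AB} and vanishes at $0$. By the Schwarz lemma, $|W_k(y)-y|\leq2C_0k\leq C_0t$. This is (\ref{approx}).

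\vskip .3 cm

To prove (a), write $h=M_h\circ h_0$ with $\|h_0\|_0\leq3C_0\epsilon$. For small $\epsilon$ the three points $h_0(y_i)$ are at least $1/8$ apart, and $M_h$ moves each of them by at most $(1+3C_0)\epsilon$. A M\"obius map depends smoothly on three points and their images, and the $1/8$-separated triples in $\overline{\D}$ form a compact set. Hence $\|M_h\|_0\leq C_1\epsilon$ for small $\epsilon$, with $C_1$ absolute. So (a) holds with $A=C_1+3C_0+1$.

\vskip .3 cm

Since $A\geq2C_0+1$, by (\ref{approx}) it is enough in (b) and (c) to split the corresponding set of maps $M_F$ into parts of diameter at most $\epsilon$. After post-composing with a M\"obius map, we may assume in (b) that one of the $M_F$ is the identity, and in (c) that $w=0$. For small $\epsilon$, all the $M_F$ then lie in a fixed compact set. On this set $\Delta_0$ is bi-Lipschitz equivalent to the Euclidean distance in the coordinates $(M(0),M(1))\in\D\times S^1$. This space has dimension three, which gives (c). In (b) the maps $M_F$ form a set of diameter at most $(eA+2C_0)\epsilon$, so a bounded number of parts is enough. $\Box$

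\vskip .3 cm

From now on $X=\D/\Gamma$ has genus $g$ and $\sys(X)\geq L\geq1$. We define $T$, $\rho_0$, $s$ and $\rho$ by
$$
T=\max\{6,\,1+\log(6A)\},\qquad e^{\rho_0+2}A\epsilon=\frac18,\qquad s=\max\Big\{0,\frac{L-9}{6}\Big\},\qquad\rho=\rho_0+s .
$$
We choose $\epsilon_0\leq\epsilon_1$ so small that $\rho_0\geq2$ for $\epsilon\leq\epsilon_0$, and we assume that $0<\epsilon\leq\epsilon_0$. Note that
\begin{equation}\label{rho}
e^{-\rho}\leq8e^{7/2}A\,e^{-L/6}\epsilon .
\end{equation}
A map $h$ is called {\it admissible} if it is $(1+3\epsilon)$-quasiconformal and $h\Gamma h^{-1}=\Gamma$.

\vskip .3 cm

The next lemma turns approximate information into exact information. It is important that it works up to the distance $2\rho$, and not only up to $\rho$.

\vskip .3 cm

\paragraph{\bf Lemma 4.3} {\it Let $h$ be admissible, with $\|h\|_z\leq eA\epsilon$ and $\|h\|_w\leq eA\epsilon$. If $\gamma\in\Gamma$ and $\dist(z,\gamma(w))\leq2\rho+2$, then $h$ commutes with $\gamma$.}

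\vskip .3 cm

\paragraph{\bf Proof} We claim that $h$ moves every point within $\rho+1$ of $z$ or $w$ by less than $L/2$. By (\ref{move}) and (\ref{disp}), a point within $\rho_0+1$ of $z$ or $w$ is moved by at most $3/8$. This proves the claim if $s=0$. If $s>0$, a point within $\rho+1$ is at most $s$ away from a point within $\rho_0+1$. By (\ref{qi}) with $K=2$, it is moved by at most
$$
s+\frac38+2s+2\log4\leq3s+4=\frac{L-1}{2}.
$$

Let $y$ be the midpoint of the segment from $z$ to $\gamma(w)$, and let $y'=\gamma^{-1}(y)$. The claim applies to both points. Put $\gamma'=h\gamma h^{-1}\in\Gamma$. Then $\gamma'(h(y'))=h(y)$, and so
$$
\dist\big(\gamma'(h(y')),\gamma(h(y'))\big)\leq\dist(h(y),y)+\dist(y',h(y'))<L .
$$
Since $\sys(X)\geq L$, we conclude that $\gamma'=\gamma$. $\Box$

\vskip .3 cm

Choose a maximal subset of $X$ whose points are at least $1/2$ apart. It has $q\leq C_2g$ points, with $C_2$ absolute, because the disks of radius $1/4$ about them are embedded and disjoint. The open disks of radius $1/2$ cover the connected surface $X$. We can therefore order the points and choose lifts $z_1,\dots,z_q\in\D$ so that
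\begin{equation}\label{order}
\text{for each $k\geq2$ there is $j<k$ with $\dist(z_j,z_k)\leq1$.}
\end{equation}
Let $V_k$ be the $\Gamma$-orbit of $\{z_1,\dots,z_k\}$. The points $\gamma(z_j)$, for distinct pairs $(\gamma,j)$, are at least $1/2$ apart.

\vskip .3 cm

\paragraph{\bf Definition 4.4} A {\it sector} at $z$ is the union of the geodesic rays from $z$ whose directions lie in a closed arc. An index $k\geq2$ is {\it surrounded} if every sector at $z_k$ of angle $\pi/2$ contains a point $y\in V_{k-1}$ with
$$
T\leq\dist(z_k,y)\leq2\rho+2 .
$$
Otherwise the index $k\geq2$ is {\it exposed}.

\vskip .3 cm

By (\ref{move}) and (\ref{order}), passing from the earlier points to $z_k$ increases $\|h\|$ by a factor of at most $e$. At a surrounded index this loss is recovered.

\vskip .3 cm

\paragraph{\bf Lemma 4.5} {\it Let $h$ be admissible and let $k$ be surrounded. If $\|h\|_{z_j}\leq A\epsilon$ for all $j<k$, then $\|h\|_{z_k}\leq A\epsilon$.}

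\vskip .3 cm

\paragraph{\bf Proof} We may assume that $z_k=0$. We know that $\|h\|_0\leq eA\epsilon$. Let $y=\gamma(z_j)$, with $j<k$ and $T\leq\dist(0,y)\leq2\rho+2$. By Lemma 4.3 the map $h$ commutes with $\gamma$. Hence $\|h\|_y=\|h\|_{z_j}\leq A\epsilon$, and by (\ref{disp})
$$
\dist(y,h(y))\leq3A\epsilon<1 .
$$
At the distance $r$ from $0$, the Euclidean length element is at most $2e^{-r}$ times the hyperbolic one. Thus
$$
|h(y)-y|\leq2e^{1-T}\cdot3A\epsilon\leq\epsilon .
$$

Take three sectors of angle $\pi/2$ whose axes meet at the angles $2\pi/3$, and choose one such point $y_i$ in each. Then $|y_i|\geq1/2$, and any two of the $y_i$ subtend an angle of at least $\pi/6$ at $0$. So their mutual Euclidean distances are at least $\sin(\pi/12)>1/4$. Lemma 4.2(a) gives $\|h\|_0\leq A\epsilon$. $\Box$

\vskip .3 cm

\paragraph{\bf Lemma 4.6} {\it The number of exposed indices is at most $C_3e^{-L/6}\epsilon g$, where $C_3$ is absolute.}

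\vskip .3 cm

\paragraph{\bf Proof} For each exposed $k$, fix a sector $S_k$ at $z_k$ of angle $\pi/2$ for which the condition in Definition 4.4 fails. Let $E_k$ be the set of points $y$ in the sector of angle $\pi/4$ with the same axis such that $\rho-1\leq\dist(z_k,y)\leq\rho$. Then
\begin{equation}\label{area}
\operatorname{Area}(E_k)=\frac\pi4\big(\cosh\rho-\cosh(\rho-1)\big)\geq\frac{e^\rho}{10}.
\end{equation}

We show that each $y\in\D$ lies in $\gamma(E_j)$ for a bounded number of pairs $(\gamma,j)$, where $\gamma\in\Gamma$ and $j$ is exposed. Let $k$ be the largest index that occurs among these pairs. After translating $y$ by an element of $\Gamma$, we may assume that $y\in E_k$.

\vskip .3 cm

Suppose that $y\in\gamma(E_j)$. Then $2\leq j\leq k$, so by (\ref{order}) there is a point $v\in V_{k-1}$ within the distance $1$ of $\gamma(z_j)$. This includes the case $j=k$. Put $r=\dist(z_k,y)$ and $t=\dist(z_k,v)$. We have
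$$
\rho-1\leq r\leq\rho,\qquad\dist(y,v)\leq\rho+1,\qquad t\leq2\rho+1 .
$$
Assume that $t\geq T$, and let $\phi$ be the angle at $z_k$ between $y$ and $v$. The law of cosines reads
$$
\cosh\dist(y,v)=\cosh(r-t)+2\sinh r\sinh t\,\sin^2(\phi/2).
$$
Since $\rho\geq2$ and $T\geq6$, it gives
$$
\sin^2(\phi/2)\leq\frac{\cosh(\rho+1)}{2\sinh(\rho-1)\sinh T}\leq\frac{5}{\sinh6}<\sin^2(\pi/16).
$$
Thus $\phi<\pi/8$. The direction of $y$ is within $\pi/8$ of the axis of $S_k$, so $v\in S_k$. This contradicts the choice of $S_k$.

\vskip .3 cm

Therefore $t<T$, and $\gamma(z_j)$ lies within $T+1$ of $z_k$. The points $\gamma(z_j)$ are $1/2$-separated, so the number of pairs $(\gamma,j)$ is at most an absolute constant $C_4$. Integrating over a fundamental domain for $\Gamma$, we obtain
$$
\sum_{k\text{ exposed}}\operatorname{Area}(E_k)\leq4\pi(g-1)\,C_4 .
$$
The lemma now follows from (\ref{area}) and (\ref{rho}). $\Box$

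\vskip .3 cm

\paragraph{\bf Theorem 2} {\it There are absolute constants $C,\epsilon_0>0$ such that
$$
N(X,\epsilon)\leq Cg\,\epsilon^{-3}\exp\big(Ce^{-L/6}\epsilon g\big)
$$
whenever $X$ has genus $g$, $\sys(X)\geq L\geq1$ and $0<\epsilon\leq\epsilon_0$.}

\vskip .3 cm

\paragraph{\bf Proof} Let $U$ be the union of the open disks of radius $1/2$ about $z_1,\dots,z_q$. Its translates under $\Gamma$ cover $\D$. In each class counted by $N(X,\epsilon)$ choose one $(1+\epsilon)$-quasiconformal map, and choose one lift $F$ of it with $F(z_1)\in U$. Let $\mathcal{F}$ be the set of these lifts. If $F,F'\in\mathcal{F}$, then $F^{-1}\circ F'$ is admissible, because $(1+\epsilon)^2\leq1+3\epsilon$.

\vskip .3 cm

For $k=1,\dots,q$ we construct a partition of $\mathcal{F}$ in which every part has $\Delta_{z_j}$-diameter at most $A\epsilon$ for all $j\leq k$. For $k=1$ we apply Lemma 4.2(c) with $z=z_1$ and $w=z_1,\dots,z_q$. This gives at most $qB\epsilon^{-3}$ parts.

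Suppose that the partition for $k-1$ is given. If $k$ is surrounded, then by Lemma 4.5 the same partition works for $k$. If $k$ is exposed, then by (\ref{move}) and (\ref{order}) each part has $\Delta_{z_k}$-diameter at most $eA\epsilon$. We split it into at most $B$ parts by Lemma 4.2(b). By Lemma 4.6, the number of parts in the last partition is at most
$$
C_2g\cdot B\epsilon^{-3}\cdot B^{C_3e^{-L/6}\epsilon g}.
$$

It remains to check that each of these parts has only one element. Let $F$ and $F'$ be in the same part and put $h=F^{-1}\circ F'$. Then $\|h\|_{z_k}\leq A\epsilon$ for all $k$. Since $U$ is open and $\D$ is connected, $\Gamma$ is generated by the elements $\gamma$ with $\gamma(U)\cap U\neq\emptyset$. Each of them satisfies $\dist(z_k,\gamma(z_j))\leq1$ for some $j$ and $k$, so it commutes with $h$ by Lemma 4.3. Thus $h$ commutes with $\Gamma$, and it descends to a map of $X$ homotopic to the identity. So $F$ and $F'$ represent the same mapping class, and $F=F'$. $\Box$

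\end{document}
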